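\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Pb}{P^{\bullet}}
\newcommand{\PV}{\mathcal{PV}^{\bullet}}
\newcommand{\Xirr}{X_{\mathrm{irr}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\SL}{\operatorname{SL}(2,\C)}
\newcommand{\PSL}{\operatorname{PSL}(2,\C)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Perv}{Perv}
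\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Invariance of sheaf-theoretic Floer homology]{A short proof of invariance for sheaf-theoretic $\SL$ Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abouzaid and Manolescu attached a perverse sheaf to a Heegaard splitting of a three-manifold, and showed that it is a natural invariant of the manifold. We give a shorter proof. The perverse sheaf is determined by two sections of sheaves on the character scheme: a difference of primitives of Goldman's symplectic form, and a determinant. We check that a stabilization changes neither section. Since this is an equality, and not an isomorphism, there are no loops of Heegaard moves to examine. The argument also applies to the framed invariant.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{AM}, Abouzaid and Manolescu used vanishing cycles to build a model for $\SL$ instanton Floer homology. They start from a Heegaard splitting $\cH=(\Sigma,U_0,U_1)$, of genus at least three, of a closed, connected, oriented three-manifold $Y$. The irreducible $\SL$ characters of $\pi_1(\Sigma)$ form a complex symplectic manifold, in which the two handlebodies determine Lagrangians $L_0$ and $L_1$. These meet along $\Xirr(Y)$, the irreducible part of the character scheme of $Y$. A construction of Bussi \cite{Bussi} then yields a perverse sheaf of Abelian groups
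$$\Pb(\cH)=\Pb_{L_0,L_1}\in \Perv(\Xirr(Y)).$$

Their main result, \cite[Theorem 1.1]{AM}, says that $\Pb(\cH)$ is an invariant of $Y$, up to canonical isomorphism in the category $\Perv'(\Xirr(Y))$. In this category a morphism from $\mathcal{C}^\bullet$ to $\mathcal{D}^\bullet$ consists of an automorphism $h$ of the underlying space and a map $\mathcal{C}^\bullet\to h^*\mathcal{D}^\bullet$; we say that the morphism {\em covers} $h$. The aim of this paper is to give a short proof of their result, in the following form.

\begin{theorem}
\label{thm:main}
To each closed, connected, oriented three-manifold $Y$ one can attach a perverse sheaf $\Pb(Y)$ on $\Xirr(Y)$, with the following properties.

$(a)$ For every Heegaard splitting $\cH$ of $Y$ of genus at least three, there is a canonical isomorphism $c_{\cH}\colon \Pb(\cH)\to\Pb(Y)$ covering the identity.

$(b)$ An orientation preserving diffeomorphism $\phi\colon Y\to Y'$ induces an isomorphism $\Pb(\phi)\colon \Pb(Y)\to\Pb(Y')$, covering the induced map of character schemes. These isomorphisms respect composition, and depend only on the effect of $\phi$ on $\pi_1$, up to conjugation. If $\phi_*\colon \Pb(\cH)\to\Pb(\phi\cH)$ is given by transport of structure, then
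$$c_{\phi\cH}\circ\phi_*=\Pb(\phi)\circ c_{\cH}.$$

In particular, $\Pb(\cH)$ is an invariant of $Y$ up to canonical isomorphism in $\Perv'(\Xirr(Y))$. Its hypercohomology $\mathit{HP}^*(Y)$ is an invariant up to canonical isomorphism of $\Z$-graded Abelian groups.
\end{theorem}

The spin structures used to define $\Pb(\cH)$ have the automorphism $-1$, so a sign must be fixed before one can speak of canonical isomorphisms. This is done in Section~\ref{sec:spin}.

There is also a framed sheaf $\Pb_\#(\cH,z)$, which depends on a basepoint $z\in\Sigma$ and lives on the whole representation scheme $R(Y)$. The same argument recovers \cite[Theorem 1.3]{AM}.

\begin{theorem}
\label{thm:framed}
The statements of Theorem~\ref{thm:main} hold for the sheaves $\Pb_\#(\cH,z)$ on $R(Y)$, with based manifolds, splittings of any genus through the basepoint, and based diffeomorphisms. The map induced by a diffeomorphism depends only on its effect on $\pi_1(Y,z)$.
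\end{theorem}

The proof in \cite{AM} constructs an isomorphism of perverse sheaves for each stabilization, using along the way that $\Xirr(\Sigma)$ is simply connected. It must then show that every loop of Heegaard moves acts trivially. For this it appeals to the naturality theorem of Juh\'asz, Thurston and Zemke \cite{JTZ}, and verifies its axioms, including invariance under handleswaps.

We compare splittings one step earlier, before any perverse sheaf is formed. The sheaf $\Pb(\cH)$ depends only on a d-critical structure $s_{\cH}$ on $\Xirr(Y)$, in the sense of Joyce \cite{Joyce}, and on a trivialization $\sigma_{\cH}$ of its canonical bundle. Such pairs $(s,\sigma)$ form a {\em set}. Elementary formulas for $s_{\cH}$ and $\sigma_{\cH}$ show that a stabilization leaves both unchanged. By the Reidemeister--Singer theorem, all splittings give the same element of this set, and naturality is then automatic.

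\begin{remark}
Another approach, suggested in \cite[Remark 1.2]{AM}, goes through derived algebraic geometry. The derived stack of local systems on $Y$ is $(-1)$-shifted symplectic \cite{PTVV}. Such structures truncate to d-critical ones \cite{BBJ}, and Naef and Safronov \cite{NS} constructed an orientation from a parametrized version of Reidemeister torsion. See \cite{Kaubrys} for a study of the resulting sheaf. To deduce Theorem~\ref{thm:main} in this way, one must also match these structures with those coming from a splitting.

Our proof uses no derived geometry, but it borrows ideas from that approach. The section $\sigma_{\cH}$ is modeled on the adjoint torsion, as in \cite{NS}. The formula for $s_{\cH}$ is an elementary form of the description of Lagrangian intersections given by Gunningham and Safronov \cite[Proposition 6.7]{GS}. Fixing a sign by means of untwisted cohomology is a device from the definitions of Casson's invariant \cite{AkMc} and of Turaev's refined torsion \cite{Turaev}. The embedding of character varieties associated to a stabilization is the one used in \cite{AkMc} and \cite{AM}.
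\end{remark}

The paper is organized as follows. Section~\ref{sec:sheaves} states the general results on gluing vanishing cycles that underlie the definition of $\Pb(\cH)$; they make no reference to three-manifolds. Section~\ref{sec:formulas} contains the two formulas. In Section~\ref{sec:lag} we define $s_{\cH}$ and $\sigma_{\cH}$, and in Section~\ref{sec:inv} we prove Theorems~\ref{thm:main} and~\ref{thm:framed}. From \cite{AM} we need only the definitions.

\section{Sheaves of vanishing cycles and d-critical loci}
\label{sec:sheaves}

Complex analytic spaces may be non-reduced, and perverse sheaves have $\Z$ coefficients. If $a=(a_j)$ and $b=(b_k)$ are lists of vectors and $\beta$ is a bilinear form, then $\beta(a,b)$ denotes the matrix with entries $\beta(a_j,b_k)$. We view an element of $(\det C^*)^{\otimes 2}$, for a vector space $C$, as a function on the bases of $C$ that scales by the square of the determinant under a change of basis.

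\subsection{D-critical loci}
Every complex analytic space $X$ carries a sheaf $\cS_X$, described as follows \cite[Theorem 2.1]{Joyce}. If an open subset of $X$ is embedded in a complex manifold $V$, with ideal $I$, then on that subset
$$\cS_X=\ker\bigl(d\colon \cO_V/I^2\to \Omega^1_V/I\,\Omega^1_V\bigr).$$
A holomorphic map $V\to V'$ that restricts to the identity on $X$ identifies the two descriptions by pull-back.

A {\em d-critical structure} is a section $s$ of $\cS_X$, vanishing on $X^{\red}$, such that $X$ is covered by {\em critical charts}. These are pairs $(V,f)$, with $V$ as above and $f\colon V\to\C$ holomorphic, for which the open subset is $\Crit(f)$ and $s=f+I^2$.

By \cite[Theorem 2.28]{Joyce}, there is a line bundle $K_{X,s}$ on $X^{\red}$ that is identified with $K_V^{\otimes 2}$ in each critical chart, and whose fiber at any point $x$ is canonically $(\det T^*_xX)^{\otimes 2}$. The two descriptions are related as follows. The form $q=\frac12\Hess_x f$ on $T_xV$ has kernel $T_xX$. Given a basis $t$ of $T_xX$, extend it to a basis $(t,a)$ of $T_xV$. Then $\eta\otimes\eta'\in K_V^{\otimes 2}|_x$ corresponds to
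\begin{equation}
\label{eq:kappa}
t\longmapsto \frac{\eta(t,a)\,\eta'(t,a)}{\det q(a,a)}.
\end{equation}
The factor $\frac12$ agrees with the transition rule for $K_{X,s}$: passing from $f$ to $f+y^2$, for a new variable $y$, replaces $\eta\otimes\eta'$ by $(\eta\wedge dy)\otimes(\eta'\wedge dy)$.

An {\em orientation} of $(X,s)$ is a line bundle $\cL$ on $X^{\red}$ with an isomorphism $\cL^{\otimes 2}\cong K_{X,s}$. For a critical chart $(V,f)$, let $Q_{V,f}$ be the double cover of $\Crit(f)$ formed by the local isomorphisms $\cL\to K_V$ that square to the given one. Let $\PV_{V,f}$ be the perverse sheaf of vanishing cycles of $f$.

\begin{theorem}[Brav--Bussi--Dupont--Joyce--Szendr\H{o}i {\cite[Theorem 6.9]{BBDJS}}]
\label{thm:BBDJS}
An oriented d-critical locus carries a perverse sheaf, unique up to canonical isomorphism, that is identified with $\PV_{V,f}\otimes_{\Z/2}Q_{V,f}$ in every critical chart, compatibly with the Thom--Sebastiani isomorphisms attached to embeddings of charts.
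\end{theorem}

A nowhere vanishing section $\sigma$ of $K_{X,s}$ defines an orientation: take $\cL=\cO_{X^\red}$ and send $1\otimes 1$ to $\sigma$. We write $\Pb(X,s,\sigma)$ for the resulting perverse sheaf. An isomorphism of triples $(X,s,\sigma)\to(X',s',\sigma')$ takes critical charts to critical charts. It therefore induces an isomorphism of perverse sheaves, in a way that respects composition.

\subsection{Lagrangian intersections}
Let $L_0$ and $L_1$ be complex Lagrangians in a complex symplectic manifold $(M,\omega)$, and let $X=L_0\cap L_1$, as an analytic space. Near any point of $X$ there is an {\em $L_0$-chart}. This identifies $M$ locally with $T^*V$, for an open set $V\subset L_0$, so that $L_0$ is the zero section and $L_1$ is the graph of $df$. We take $f$ to vanish on its critical set. We write $\pi\colon T^*V\to V$ for the projection, and $\omega=\sum du_j\wedge dp_j$ in cotangent coordinates. Since $\pi$ maps $L_1$ isomorphically to $V$, it gives an isomorphism $\pi_*\colon K_{L_1}\to K_{L_0}$ along $X$.

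Suppose we have spin structures, that is, square roots $K_{L_0}^{1/2}$ and $K_{L_1}^{1/2}$. Bussi's sheaf $\Pb_{L_0,L_1}$ is glued from the sheaves $\PV_{V,f}$ of the $L_0$-charts, each twisted by the double cover of local isomorphisms $\vartheta\colon K_{L_0}^{1/2}\to K_{L_1}^{1/2}$ with square $\pi_*^{-1}$.

\begin{theorem}[Bussi {\cite[Theorems 2.1 and 3.1]{Bussi}}]
\label{thm:Bussi}
$(a)$ There is a d-critical structure $s$ on $X$ for which the pairs $(V,f)$ coming from $L_0$-charts are critical charts.

$(b)$ The maps $1\otimes\pi_*$ glue to an isomorphism $(K_{L_0}\otimes K_{L_1})|_{X^{\red}}\cong K_{X,s}$. Thus $K_{L_0}^{1/2}\otimes K_{L_1}^{1/2}$ is an orientation of $(X,s)$.

$(c)$ The sheaf $\Pb_{L_0,L_1}$ is the perverse sheaf of this oriented d-critical locus. The local models are matched by $\vartheta\mapsto 1\otimes\vartheta^{-1}$.
\end{theorem}

Parts (a) and (b) also follow from the computations in the next section. Part (c) records that Bussi glues her local models with the same isomorphisms as in Theorem~\ref{thm:BBDJS}; compare \cite[Section 1]{BBDJS} and \cite[Section 8.4]{AM}.

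\section{Two formulas}
\label{sec:formulas}

In this section we describe $s$, and the isomorphism in Theorem~\ref{thm:Bussi}(b), without using charts.

\subsection{The d-critical structure}
By a {\em primitive adapted to $L_i$} we mean a local holomorphic one-form $\lambda_i$ on $M$ such that $d\lambda_i=\omega$, and such that $\lambda_i$ vanishes on all of $T_yM$ for every $y\in L_i$. Let $I$ be the ideal of $X$ in $M$.

\begin{lemma}
\label{lem:primitive}
Adapted primitives $\lambda_0$ and $\lambda_1$ exist near every $x\in X$. For any choice of them, the function $F$ defined by $dF=\lambda_1-\lambda_0$ and $F(x)=0$ satisfies $s=F+I^2$ near $x$.
\end{lemma}

\begin{proof}
In an $L_0$-chart we can take $\lambda_0=-\sum p_j\,du_j$ and $\lambda_1=\lambda_0+\pi^*df$. Then $F=f\circ\pi$. Since $\pi$ restricts to the identity on $X$, this represents $s$.

Any other primitive adapted to $L_i$ has the form $\lambda_i+dh$, with $h(x)=0$ and $dh$ vanishing at the points of $L_i$. Thus $h$ vanishes to second order along the submanifold $L_i$. It lies in the square of the ideal of $L_i$, and hence in $I^2$. So the class $F+I^2$ does not depend on the choice.
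\end{proof}

\begin{corollary}
\label{cor:pullback}
Let $(M',\omega',L_0',L_1')$ be a second pair of Lagrangians, with intersection $(X',s')$. Suppose that a holomorphic map $\Phi\colon M\to M'$ satisfies $\Phi^*\omega'=\omega$ and $\Phi(L_i)\subset L_i'$, and restricts to an isomorphism $X\to X'$. Then this isomorphism takes $s$ to $s'$.
\end{corollary}

\begin{proof}
A primitive adapted to $L_i'$ pulls back to a primitive adapted to $L_i$.
\end{proof}

\subsection{The canonical bundle}
Let $(E,\omega)$ be a real or complex symplectic vector space, and let $A_0,A_1\subset E$ be Lagrangian subspaces with volume forms $\nu_0,\nu_1$. Put $C=A_0\cap A_1$. The form $\omega$ induces a perfect pairing between $A_0/C$ and $A_1/C$. Given a basis $t$ of $C$, extend it to bases $(t,a)$ of $A_0$ and $(t,b)$ of $A_1$, and set
\begin{equation}
\label{eq:tau}
\tau(\nu_0,\nu_1)(t)=\frac{\nu_0(t,a)\,\nu_1(t,b)}{\det\bigl(\tfrac12\omega(a,b)\bigr)}.
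\end{equation}
This does not depend on $a$ or $b$, and defines a non-zero element $\tau(\nu_0,\nu_1)\in(\det C^*)^{\otimes 2}$. In the real case its sign does not depend on $t$.

Suppose we add to $E$ an orthogonal symplectic summand, containing two transverse Lagrangians with volume forms $\mu_0,\mu_1$, and we add these Lagrangians to $A_0$ and $A_1$. Then $C$ is unchanged, and the matrix in \eqref{eq:tau} acquires a new diagonal block. Therefore
\begin{equation}
\label{eq:mult}
\tau(\nu_0\wedge\mu_0,\ \nu_1\wedge\mu_1)=\tau(\mu_0,\mu_1)\cdot\tau(\nu_0,\nu_1),
\end{equation}
where $\tau(\mu_0,\mu_1)$ is a scalar.

\begin{lemma}
\label{lem:tau}
Let $x\in X$, and let $\nu_i$ be a volume form on $T_xL_i$. The isomorphism of Theorem~\ref{thm:Bussi}(b) takes $\nu_0\otimes\nu_1$ to $\tau(\nu_0,\nu_1)\in(\det T_x^*X)^{\otimes 2}=K_{X,s}|_x$.
\end{lemma}

\begin{proof}
We have $T_xX=T_xL_0\cap T_xL_1$. In an $L_0$-chart, $T_xL_1$ is the graph of $\Hess_xf=2q$. Choose $t$ and $a$ as in \eqref{eq:kappa}, and let $b$ be the lift of $a$ to this graph. The lift of $t$ is $t$ itself. Hence $\nu_1(t,b)=(\pi_*\nu_1)(t,a)$ and $\frac12\omega(a,b)=q(a,a)$. Thus \eqref{eq:tau} is the expression \eqref{eq:kappa} for $\nu_0\otimes\pi_*\nu_1$.
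\end{proof}

\section{Lagrangians from Heegaard splittings}
\label{sec:lag}

\subsection{Character schemes}
Let $G=\SL$, and equip its Lie algebra $\g$ with the form $\langle\alpha,\beta\rangle=\Tr(\alpha\beta)$. (Any non-zero multiple would do, so our sign convention for cotangent bundles is immaterial.)

For a finitely generated group $\Gamma$, let $R(\Gamma)$ be the scheme of homomorphisms $\Gamma\to G$, viewed as an analytic space. Its irreducible locus is a principal $\PSL$-bundle over $\Xirr(\Gamma)$. The tangent spaces at $\rho$ to $R(\Gamma)$ and $\Xirr(\Gamma)$ are $Z^1(\Gamma;\Ad\rho)$ and $H^1(\Gamma;\Ad\rho)$, and inner automorphisms of $\Gamma$ act trivially on $\Xirr(\Gamma)$; see \cite{LM,Sikora}. When $\Gamma$ is the fundamental group of a space, we write the space in place of $\Gamma$.

Let $\cH=(\Sigma,U_0,U_1)$ be a splitting of $Y$ of genus $g\geq3$, with $\Sigma$ oriented as the boundary of $U_0$. Then $M=\Xirr(\Sigma)$ is a complex manifold of dimension $6g-6$, with Goldman's symplectic form \cite{Goldman}
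$$\omega(\xi,\eta)=\langle\xi\cup\eta\rangle[\Sigma],\qquad \xi,\eta\in H^1(\Sigma;\Ad\rho).$$
Since $\pi_1(U_i)$ is a free quotient of $\pi_1(\Sigma)$ of rank $g$, the space $L_i=\Xirr(U_i)$ is a submanifold of $M$ of dimension $3g-3$. It is Lagrangian because $H^2(U_i;\C)=0$.

By van Kampen's theorem, $R(Y)=R(U_0)\cap R(U_1)$ as subschemes of $R(\Sigma)$. Hence $L_0\cap L_1$ is the analytic space
$$X=\Xirr(Y),$$
which does not depend on $\cH$. We let $s_{\cH}$ be the d-critical structure that $X$ acquires from Theorem~\ref{thm:Bussi}(a).

\subsection{Volume forms}
\label{sec:volume}
Fix, once and for all, a volume form $\mu$ on $\g$ such that
\begin{equation}
\label{eq:mu}
\mu(e)^2=\det\bigl(\tfrac12\langle e,e\rangle\bigr)
\end{equation}
for one, and hence every, basis $e$ of $\g$. It is invariant under $\Ad$.

Choose an ordered free basis of $\pi_1(U_i)$. Evaluation on this basis gives identifications
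$$H^1(U_i;\R)=\R^g,\qquad Z^1(\pi_1(U_i);\Ad\rho)=\g^g.$$
Let $v_i$ be the standard volume form on the first space, and $\mu^g=\mu\wedge\dots\wedge\mu$ the product form on the second. For irreducible $\rho$ we have an exact sequence
$$0\longrightarrow\g\xrightarrow{\ \delta\ }\g^g\longrightarrow T_{[\rho]}L_i\longrightarrow0,$$
where $\delta$ is the coboundary. If $u$ is a basis of $T_{[\rho]}L_i$ and $\tilde u$ is a lift of it to $\g^g$, we set
\begin{equation}
\label{eq:nu}
\nu_i(u)=\mu^g(\delta e,\tilde u)/\mu(e).
\end{equation}
This is unchanged when $\rho$ is conjugated, so it defines a holomorphic volume form $\nu_i$ on $L_i$. For the same reason, it is unchanged if we move the basepoint and transport the free basis along.

\begin{lemma}
\label{lem:Nielsen}
A change of free basis multiplies $v_i$, $\mu^g$ and $\nu_i$ by one and the same sign.
\end{lemma}

\begin{proof}
By Nielsen's theorem \cite{Nielsen}, it suffices to consider three moves: replacing a generator $\alpha$ by its product $\alpha\beta$ with another one, inverting a generator, and exchanging two generators. These multiply $v_i$ by $1$, $-1$ and $-1$. A cocycle $\xi$ satisfies
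$$\xi(\alpha\beta)=\xi(\alpha)+\Ad_{\rho(\alpha)}\xi(\beta),\qquad \xi(\alpha^{-1})=-\Ad_{\rho(\alpha)}^{-1}\xi(\alpha).$$
Since $\det\Ad=1$ and $\dim\g=3$, the three moves multiply $\mu^g$, and therefore $\nu_i$, by $1$, $(-1)^3$ and $(-1)^9$.
\end{proof}

The subspaces $H^1(U_0;\R)$ and $H^1(U_1;\R)$ are Lagrangian for the cup product on $H^1(\Sigma;\R)$. We call a pair of free bases, one for each handlebody, {\em positive} if
$$\tau(v_0,v_1)>0.$$
Positive pairs exist, because we can invert a generator. By Lemma~\ref{lem:Nielsen}, any two positive pairs give the same $(\nu_0,\nu_1)$ up to a simultaneous change of sign. Thus the section
$$\nu_{\cH}=\nu_0\boxtimes\nu_1$$
of $K_{L_0}\boxtimes K_{L_1}$ over $L_0\times L_1$ depends only on $\cH$. Restricting it to the diagonal copy of $X^{\red}$, we obtain a nowhere vanishing section $\sigma_{\cH}$ of $K_{X,s_{\cH}}$. By Lemma~\ref{lem:tau}, its value at each point is
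\begin{equation}
\label{eq:sigma}
\sigma_{\cH}(x)=\tau(\nu_0|_x,\nu_1|_x).
\end{equation}

\subsection{Spin structures}
\label{sec:spin}
A reducible representation preserves a line, so the reducible locus in $R(U_i)\cong G^g$ has dimension at most $2g+1$. Its complex codimension is at least $g-1\geq2$. Since $G^g$ is connected and simply connected, so is the irreducible locus, and so is its quotient $L_i$.

Hence $L_i$ has a spin structure, because $K_{L_i}$ is trivial, and any two spin structures are related by an isomorphism that is unique up to sign. These are the spin structures used in \cite{AM} to define $\Pb(\cH)=\Pb_{L_0,L_1}$.

To fix the sign, we equip the pair of spin structures with a section $\varepsilon$ of $K_{L_0}^{1/2}\boxtimes K_{L_1}^{1/2}$ whose square is $\nu_{\cH}$. Such a section exists because $L_0\times L_1$ is simply connected. Any two pairs equipped in this way are related by isomorphisms that preserve $\varepsilon$. These isomorphisms are unique up to changing both signs at once, which has no effect on $\Pb_{L_0,L_1}$. So $\Pb(\cH)$ is well defined up to canonical isomorphism.

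The section $\varepsilon$ identifies the orientation $K_{L_0}^{1/2}\otimes K_{L_1}^{1/2}$ of $X$ with the orientation defined by $\sigma_{\cH}$. Therefore Theorem~\ref{thm:Bussi}(c) gives a canonical isomorphism
\begin{equation}
\label{eq:c}
c_{\cH}\colon\Pb(\cH)\xrightarrow{\ \cong\ }\Pb(X,s_{\cH},\sigma_{\cH}).
\end{equation}

Now let $\phi\colon Y\to Y'$ be an orientation preserving diffeomorphism. It carries the data $(M,\omega,L_0,L_1)$ for $\cH$ to the data for $\phi\cH$. It takes positive pairs of bases to positive pairs, and hence $\nu_{\cH}$ to $\nu_{\phi\cH}$. Transporting the spin structures and $\varepsilon$, we obtain the isomorphism $\phi_*\colon\Pb(\cH)\to\Pb(\phi\cH)$. Under \eqref{eq:c}, it is the map induced by the isomorphism of triples
\begin{equation}
\label{eq:transport}
(\Xirr(Y),s_{\cH},\sigma_{\cH})\longrightarrow(\Xirr(Y'),s_{\phi\cH},\sigma_{\phi\cH})
\end{equation}
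that comes from the action of $\phi$ on $\pi_1$.

\section{Three-manifold invariants}
\label{sec:inv}

\subsection{Stabilization invariance}
A stabilization of $\cH$ takes place in a ball $B\subset Y$ that meets $\Sigma$ in a disk $D$. It replaces $D$ by an unknotted punctured torus in $B$, giving a splitting $\cH'=(\Sigma',U_0',U_1')$ with $\Sigma'=\Sigma\# T^2$.

\begin{proposition}
\label{prop:stab}
If $\cH'$ is a stabilization of $\cH$, then $s_{\cH'}=s_{\cH}$ and $\sigma_{\cH'}=\sigma_{\cH}$.
\end{proposition}

\begin{proof}
The fundamental group of the punctured torus has standard generators $\gamma_0,\gamma_1$ such that
$$\pi_1(U_i')=\pi_1(U_i)*\langle\gamma_i\rangle,$$
and $\gamma_{1-i}$ is trivial in $\pi_1(U_i')$. After inverting $\gamma_1$ if necessary, the dual basis of $H^1(T^2;\Z)$ satisfies $(\gamma_0^*\cup\gamma_1^*)[T^2]=1$.

Killing $\gamma_0$ and $\gamma_1$ gives a surjection $\pi_1(\Sigma')\to\pi_1(\Sigma)$, and hence a holomorphic map $\Phi\colon M\to M'$ with $\Phi(L_i)\subset L_i'$. Since $\gamma_0$ and $\gamma_1$ lie in $B$, the surjection commutes with the two maps to $\pi_1(Y)$. Thus $\Phi$ restricts to the identity on the analytic space $X$.

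Let $[\rho]\in M$, and let $\rho'$ be the pull-back of $\rho$ to $\pi_1(\Sigma')$. Since $\rho'(\gamma_0)=\rho'(\gamma_1)=1$, every cocycle for $\rho'$ vanishes on the commutator $[\gamma_0,\gamma_1]$. Such a cocycle therefore consists of a cocycle for $\rho$, together with two arbitrary values on $\gamma_0$ and $\gamma_1$. For a coboundary, these two values are zero. So at $[\rho']$ we have
\begin{equation}
\label{eq:split}
TM'=TM\oplus\g\oplus\g,\qquad TL_0'=TL_0\oplus\g\oplus0,\qquad TL_1'=TL_1\oplus0\oplus\g,
\end{equation}
where the second and third formulas apply if $[\rho]$ lies in $L_0$, respectively $L_1$. The map $d\Phi$ is the inclusion of the first summand.

This decomposition is pulled back from $\Sigma\vee T^2$, under the map that collapses $\partial D$. That map takes $[\Sigma']$ to $[\Sigma]+[T^2]$. By the naturality of the cup product,
\begin{equation}
\label{eq:form}
\omega'\bigl((\xi,\alpha_0,\alpha_1),(\eta,\beta_0,\beta_1)\bigr)=\omega(\xi,\eta)+\langle\alpha_0,\beta_1\rangle-\langle\alpha_1,\beta_0\rangle.
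\end{equation}
In particular $\Phi^*\omega'=\omega$, and Corollary~\ref{cor:pullback} gives $s_{\cH'}=s_{\cH}$.

Next, take a positive pair of bases for $\cH$, and append $\gamma_i$ to the basis of $\pi_1(U_i)$. Formulas \eqref{eq:split} and \eqref{eq:form} also hold for untwisted real cohomology, with $\R$ in place of $\g$. By \eqref{eq:mult} we get $\tau(v_0',v_1')=2\,\tau(v_0,v_1)$, so the new pair of bases is positive.

Let $x\in X$. Since coboundaries vanish on $\gamma_i$, formula \eqref{eq:nu} gives $\nu_i'=\nu_i\wedge\mu$ at $x$. For the summand $\g\oplus\g$ in \eqref{eq:split}, formulas \eqref{eq:form} and \eqref{eq:mu} give
$$\tau(\mu,\mu)=\frac{\mu(e)^2}{\det\bigl(\tfrac12\langle e,e\rangle\bigr)}=1.$$
It follows from \eqref{eq:mult} and \eqref{eq:sigma} that $\sigma_{\cH'}(x)=\sigma_{\cH}(x)$. Thus $\sigma_{\cH'}$ and $\sigma_{\cH}$ are sections of the same line bundle on the reduced space $X^{\red}$, and they agree at every point. Hence they are equal.
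\end{proof}

\subsection{Naturality}
We use the following classical result, in which the order of the two handlebodies is part of a splitting. See \cite{Laudenbach} for a modern proof.

\begin{theorem}[Reidemeister \cite{Reidemeister}, Singer \cite{Singer}]
\label{thm:RS}
Any two Heegaard splittings of $Y$ become ambient isotopic after each is stabilized sufficiently many times.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A diffeomorphism $\phi$ of $Y$ that is isotopic to the identity acts on $\pi_1(Y)$ by an inner automorphism, and hence acts trivially on $X$. By \eqref{eq:transport}, the splittings $\cH$ and $\phi\cH$ give the same pair $(s,\sigma)$. Proposition~\ref{prop:stab} and Theorem~\ref{thm:RS} now show that all splittings of genus at least three give the same pair. Denote it by $(s_Y,\sigma_Y)$, and define
$$\Pb(Y)=\Pb(\Xirr(Y),s_Y,\sigma_Y).$$
The isomorphisms \eqref{eq:c} prove part (a).

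For an orientation preserving diffeomorphism $\phi\colon Y\to Y'$, the map \eqref{eq:transport} is an isomorphism
$$(\Xirr(Y),s_Y,\sigma_Y)\longrightarrow(\Xirr(Y'),s_{Y'},\sigma_{Y'}).$$
We let $\Pb(\phi)$ be the induced map of perverse sheaves. It respects composition, and it is determined by the map of character schemes, which depends only on the effect of $\phi$ on $\pi_1$ up to conjugation. The relation $c_{\phi\cH}\circ\phi_*=\Pb(\phi)\circ c_{\cH}$ was noted at the end of Section~\ref{sec:spin}. This proves part (b).

Finally, the maps
$$c_{\cH'}^{-1}\circ c_{\cH}\colon\Pb(\cH)\longrightarrow\Pb(\cH')$$
form a transitive system of isomorphisms. We assign these maps to stabilizations and destabilizations. If $\phi$ is isotopic to the identity, then $\Pb(\phi)$ is the identity, so $\phi_*$ also belongs to the system. Hence every sequence of such moves from $\cH$ to $\cH'$ induces the same isomorphism, which is the naturality asserted in \cite{AM}. Taking hypercohomology gives the statement about $\mathit{HP}^*(Y)$.
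\end{proof}

\subsection{The framed invariant}
We recall the definition from \cite[Section 3.2]{AM}. Let $\cH$ be a splitting of any genus, with $z\in\Sigma$. Using a parametrized disk centered at $z$, which we regard as part of the data, form the connected sum $\Sigma^\#$ of $\Sigma$ with a torus. Pick a point $w$ on the torus. Let $M^\#$ be the space of conjugacy classes of representations $\pi_1(\Sigma^\#\setminus\{w\})\to G$ with holonomy $-1$ around $w$. The adjoint local systems extend over $w$, and the same formula as before defines a symplectic form on the complex manifold $M^\#$.

The group $\PSL$ acts freely and transitively on pairs of anticommuting elements of $G$. Assigning one such pair to the generators of the torus embeds $R(\Sigma)$ in $M^\#$. The subspaces $L_i^\#=R(U_i)\cong G^g$ are Lagrangian, they intersect in $R(Y)$, and $\Pb_\#(\cH,z)$ is their perverse sheaf.

\begin{proof}[Proof of Theorem~\ref{thm:framed}]
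We give $L_i^\#$ the volume form $\nu_i=\mu^g$, for a positive pair of bases. By Lemma~\ref{lem:Nielsen}, the product $\nu_0\boxtimes\nu_1$ is independent of the pair. Since $G^g$ is simply connected, we can argue as in Section~\ref{sec:spin} to obtain sections $(s^\#_{\cH},\sigma^\#_{\cH})$ over $R(Y)$ and a canonical isomorphism
$$\Pb_\#(\cH,z)\cong\Pb(R(Y),s^\#_{\cH},\sigma^\#_{\cH}).$$
For a stabilization performed away from the disk around $z$, the proof of Proposition~\ref{prop:stab} applies with $M^\#$ and $L_i^\#$ in place of $M$ and $L_i$. The identity $\nu_i'=\nu_i\wedge\mu$ now holds by definition. So such a stabilization does not change $(s^\#_{\cH},\sigma^\#_{\cH})$.

Let $\cH$ and $\cH'$ be two splittings through $z$. Up to isotopy, it does not matter where a stabilization is performed. By Theorem~\ref{thm:RS}, after stabilizing away from the disks we may assume that an ambient isotopy takes $\cH$ to $\cH'$. It moves $z$ along a path with both ends on $\Sigma'$. Since $\pi_1(\Sigma')\to\pi_1(Y)$ is onto, this path is homotopic, relative to its ends, to a path in $\Sigma'$. Continue with an isotopy preserving $\cH'$ that drags the point back to $z$ along the latter path. Then continue with one that preserves $\cH'$, fixes $z$, and matches the two parametrized disks.

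The resulting diffeomorphism takes all the data for $\cH$ to the data for $\cH'$. The total track of $z$ is null-homotopic, so this diffeomorphism acts trivially on $\pi_1(Y,z)$, and hence on $R(Y)$. Therefore $(s^\#_{\cH},\sigma^\#_{\cH})=(s^\#_{\cH'},\sigma^\#_{\cH'})$. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
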